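\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Com}{\mathsf{Com}^H}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ot}{\otimes}
\newcommand{\bul}{\bullet}

\title[A short proof of the globalization theorem]{A short proof of the globalization theorem for geometric partial comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Globalization; geometric partial comodule; partial action; adjunction.}
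\subjclass[2020]{16T15, 16W22, 18A40}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Saracco and Vercruysse for a geometric partial comodule to be globalizable. The equation defining their equalizer is the adjoint transpose of the equation defining a morphism into the partial comodule, and the criterion can be read off from this. The proof uses neither of the axioms of a geometric partial comodule, and it applies to an arbitrary adjunction.
\end{abstract}

\maketitle

\section{Introduction}

Partial actions of groups entered the theory of $C^*$-algebras with the work of Exel \cite{Exel}, and they have since been studied on sets, spaces and rings. The basic examples come from restricting an action to a subobject that need not be invariant. The globalization problem asks which partial actions arise in this way, and from which universal global action. It was treated for groups acting on topological spaces in \cite{Abadie,KL}, for groups acting on algebras in \cite{DE}, and for Hopf algebras in \cite{AB}.

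Hu and Vercruysse \cite{HV} introduced geometric partial comodules as a common setting for many kinds of partial actions. In this setting, Saracco and Vercruysse proved that a globalization exists exactly when a certain pair of morphisms of comodules has an equalizer and the resulting square is a pushout \cite[Theorem 3.5]{SV}. The theorem is recalled and applied in \cite{SV1,SV2}, and the only proof of it that we know is the original one. That proof rests on two lemmas. The key one \cite[Lemma 3.3]{SV} matches morphisms of partial comodules with colinear morphisms equalizing the pair, by a separate calculation with the coalgebra structure in each direction. The other \cite[Lemma 3.2]{SV} uses partial counitality to show that a globalization maps epimorphically onto the partial comodule.

We keep the correspondence found in \cite{SV}, but we obtain it without those calculations. Let $q\mapsto q^\sharp$ be the transposition of the free--forgetful adjunction for comodules, and let $(\rho,\pi)$ be the cospan defining the partial comodule. Then $q$ is a morphism of partial comodules when
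\[
\rho\circ q=\pi\circ q^\sharp,
\]
while $q^\sharp$ equalizes the pair when
\[
(\rho\circ q)^\sharp=(\pi\circ q^\sharp)^\sharp .
\]
These conditions are equivalent because transposition is injective. This settles both directions of the criterion at once. The assertion about epimorphisms follows by a variant of \cite[Lemma 3.2]{SV} from which counitality has been removed. Thus the axioms of a geometric partial comodule are not used at all, and the comultiplication and counit enter only through the textbook adjunction.

The underlying idea is classical: it is dual to the fact that homomorphisms out of a free algebra can be compared on generators. Two related lines of work should also be mentioned. Hermida and Mateus \cite{HM}, building on Freyd's envelope of a paracategory, construct enveloping algebras of partial algebras for a cartesian monad by means of coequalizers. Under exactness assumptions, they characterize the partial algebras that can be recovered from their envelopes. Khrypchenko and Klock \cite{KK} obtain analogues of the two conditions of \cite{SV} for an ordinary monoid acting partially on an object of a category with pullbacks. We use no result of these papers.

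In \S\ref{ssec:prelim} we fix the definitions and in \S\ref{ssec:transp} we recall the adjunction, with its proof. The theorem is proved in \S\ref{ssec:glob}. In \S\ref{ssec:concl} we note that the argument works for any adjunction, and that the two axioms follow from the conditions of the theorem.

\section{Geometric partial comodules}

\subsection{Preliminaries}\label{ssec:prelim}

Throughout, $\cC$ is a monoidal category with pushouts, written as if it were strict, and $(H,\Delta,\varepsilon)$ is a coalgebra in $\cC$. The name of an object also stands for its identity. We write $\Com$ for the category of right $H$-comodules, also called \emph{global} comodules, and $\delta_Z$ for the coaction of a comodule $Z$. For $V$ in $\cC$, the object $V\ot H$ always carries the coaction $V\ot\Delta$.

\begin{definition}[\cite{HV}, {\cite[\S2.1]{SV}}]\label{def:datum}
A \emph{partial comodule datum} $X$ is a cospan
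\[
X\xrightarrow{\ \rho_X\ }X\bul H\xleftarrow{\ \pi_X\ }X\ot H
\]
in $\cC$ in which $\pi_X$ is an epimorphism. A \emph{morphism} $X'\to X$ of data is a morphism $f:X'\to X$ in $\cC$ for which there is a (necessarily unique) $f\bul H:X'\bul H\to X\bul H$ with
\[
(f\bul H)\circ\pi_{X'}=\pi_X\circ(f\ot H)
\qquad\text{and}\qquad
(f\bul H)\circ\rho_{X'}=\rho_X\circ f.
\]
\end{definition}

A global comodule $Z$ is regarded as a datum by taking $\rho_Z=\delta_Z$ and $\pi_Z=\id_{Z\ot H}$. We now fix a datum $X$ and write $\rho$ and $\pi$ for $\rho_X$ and $\pi_X$. It determines two parallel morphisms in $\Com$,
\begin{equation}\label{eq:pair}
\xymatrix@C=85pt{
X\ot H \ar@<0.6ex>[r]^-{\rho\ot H} \ar@<-0.6ex>[r]_-{(\pi\ot H)\circ(X\ot\Delta)} & (X\bul H)\ot H.
}
\end{equation}

The next definition is needed only for Corollary \ref{cor:axioms}. Let $(X\bul H)\bul H$ be the pushout of $\pi$ along the upper arrow of \eqref{eq:pair}, with coprojections $\rho\bul H$ from $X\bul H$ and $\pi_{X\bul H}$ from $(X\bul H)\ot H$. Let $X\bul(H\bul H)$ be the pushout of $\pi$ along the lower arrow, with corresponding coprojections $X\bul\Delta$ and $\pi_{X,\Delta}$. (In \cite{SV} the second pushout is formed in two steps, which paste to this one.)

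\begin{definition}[\cite{HV}]
The datum $X$ is a \emph{geometric partial comodule} if
\begin{enumerate}[label=(GP\arabic*),leftmargin=1.5cm]
\item\label{GP1} some $X\bul\varepsilon:X\bul H\to X$ satisfies $(X\bul\varepsilon)\circ\rho=\id_X$ and $(X\bul\varepsilon)\circ\pi=X\ot\varepsilon$;
\item\label{GP2} some isomorphism $\theta:X\bul(H\bul H)\to(X\bul H)\bul H$ satisfies $\theta\circ\pi_{X,\Delta}=\pi_{X\bul H}$ and $\theta\circ(X\bul\Delta)\circ\rho=(\rho\bul H)\circ\rho$.
\end{enumerate}
Morphisms of geometric partial comodules are morphisms of the underlying data.
\end{definition}

\subsection{Transposition}\label{ssec:transp}

For a comodule $Z$ and a morphism $q:Z\to V$ in $\cC$, put
\[
q^\sharp:=(q\ot H)\circ\delta_Z:Z\to V\ot H.
\]
The following lemma is the usual free--forgetful adjunction (the dual of \cite[\S VI.2]{MacLane}).

\begin{lemma}\label{lem:adj}
The map $q\mapsto q^\sharp$ is a bijection $\cC(Z,V)\to\Com(Z,V\ot H)$, with inverse $f\mapsto(V\ot\varepsilon)\circ f$. For $g:V\to V'$ in $\cC$ and $\eta:Z'\to Z$ in $\Com$,
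\begin{equation}\label{eq:nat}
(g\ot H)\circ q^\sharp=(g\circ q)^\sharp
\qquad\text{and}\qquad
q^\sharp\circ\eta=(q\circ\eta)^\sharp .
\end{equation}
\end{lemma}

\begin{proof}
The morphism $q^\sharp$ is colinear because $\delta_Z$ and $q\ot H$ are. The identities \eqref{eq:nat} hold by functoriality of $-\ot H$ and colinearity of $\eta$. The counit laws give $(V\ot\varepsilon)\circ q^\sharp=q$ and $(V\ot\varepsilon)^\sharp=\id_{V\ot H}$. By \eqref{eq:nat}, the latter gives $((V\ot\varepsilon)\circ f)^\sharp=f$ for colinear $f$.
\end{proof}

To a comodule $Z$ and a morphism $q:Z\to X$ in $\cC$ we attach the square
\[
S(q):\qquad
\vcenter{\xymatrix@C=40pt{
Z \ar[r]^-{q^\sharp} \ar[d]_-{q} & X\ot H \ar@{->>}[d]^-{\pi}\\
X \ar[r]_-{\rho} & X\bul H.
}}
\]
Since $\pi_Z$ is an identity, the first equation of Definition \ref{def:datum} just prescribes $q\bul H=\pi\circ(q\ot H)$, and the second becomes $\pi\circ q^\sharp=\rho\circ q$. So \emph{$q$ is a morphism of data exactly when $S(q)$ commutes} (compare \cite[Remarks 2.4]{SV}).

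\section{The globalization question}

\subsection{Globalization for geometric partial comodules}\label{ssec:glob}

For a geometric partial comodule $X$, the following are Definitions 3.1 and 2.10 of \cite{SV} in our notation. They make sense for every datum.

\begin{definition}\label{def:glob}
A \emph{globalization} of $X$ is a comodule $Y$ together with a morphism $p:Y\to X$ in $\cC$ such that
\begin{enumerate}[label=(GL\arabic*),leftmargin=1.5cm]
\item\label{GL1} $S(p)$ commutes;
\item\label{GL2} $S(p)$ is a pushout in $\cC$;
\item\label{GL3} for every comodule $Z$ and every $q:Z\to X$ such that $S(q)$ commutes, there is a unique $\eta:Z\to Y$ in $\Com$ with $p\circ\eta=q$.
\end{enumerate}
If one exists, $X$ is \emph{globalizable}. The comodule $Y$ is \emph{co-generated} by $X$ if $p$ is an epimorphism in $\cC$ and $p^\sharp$ is a monomorphism in $\Com$.
\end{definition}

\begin{theorem}[{\cite[Theorem 3.5]{SV}}]\label{thm:main}
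Let $X$ be a geometric partial comodule or, more generally, any partial comodule datum. Then $X$ is globalizable if and only if
\begin{enumerate}[label=\textup{(\Roman*)},leftmargin=1.2cm]
\item\label{I} the pair \eqref{eq:pair} has an equalizer $\kappa:Y_X\to X\ot H$ in $\Com$, and
\item\label{II} the cospan $(\rho,\pi)$ is a pushout in $\cC$ of the span
\[
X\xleftarrow{\ (X\ot\varepsilon)\circ\kappa\ }Y_X\xrightarrow{\ \kappa\ }X\ot H.
\]
\end{enumerate}
In that case $(Y_X,(X\ot\varepsilon)\circ\kappa)$ is the globalization of $X$, and $Y_X$ is co-generated by $X$.
\end{theorem}

\begin{proof}
The lower arrow of \eqref{eq:pair} is $\pi^\sharp$. For any comodule $Z$ and any $q:Z\to X$, the identities \eqref{eq:nat} give
\[
(\rho\ot H)\circ q^\sharp=(\rho\circ q)^\sharp
\qquad\text{and}\qquad
\pi^\sharp\circ q^\sharp=(\pi\circ q^\sharp)^\sharp .
\]
As transposition is injective,
\begin{equation}\label{eq:key}
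q^\sharp\text{ equalizes \eqref{eq:pair}}\quad\Longleftrightarrow\quad S(q)\text{ commutes.}
\end{equation}
Every colinear morphism into $X\ot H$ is a transpose, and for colinear $\eta$ the equations $p\circ\eta=q$ and $p^\sharp\circ\eta=q^\sharp$ are equivalent. So \ref{GL1} and \ref{GL3} say precisely that $\kappa=p^\sharp$ is an equalizer of \eqref{eq:pair}. Since $p=(X\ot\varepsilon)\circ\kappa$, condition \ref{GL2} is then \ref{II}. This proves the criterion and identifies the globalization.

Being an equalizer, $\kappa$ is a monomorphism in $\Com$. To see that $p$ is an epimorphism, let $u\circ p=v\circ p$ and put $w=v\circ(X\ot\varepsilon)$. Then $w\circ\kappa=v\circ p=u\circ p$, so $(u,w)$ and $(v,w)$ both induce morphisms out of the pushout $X\bul H$. These agree after composition with the epimorphism $\pi$, so they are equal. Composing them with $\rho$ gives $u=v$.
\end{proof}

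\subsection{Conclusions, examples and applications}\label{ssec:concl}

The proof of Theorem \ref{thm:main} is complete, and nothing below is needed for it. We record two by-products.

\begin{remark}\label{rem:adj}
The proof uses only Lemma \ref{lem:adj} and, in its last paragraph, the fact that $\pi$ is an epimorphism. So let $U:\cD\to\cC$ be any functor between arbitrary categories, with a right adjoint $R$ and counit $e$, and consider a cospan
\[
X\xrightarrow{\ \rho\ }P\xleftarrow{\ \pi\ }URX
\]
with $\pi$ an epimorphism. For $q:UZ\to X$ with transpose $q^\sharp:Z\to RX$, let $S(q)$ be the square with sides $\rho\circ q$ and $\pi\circ U(q^\sharp)$. Definition \ref{def:glob}, Theorem \ref{thm:main} and its proof carry over on replacing $\Com$ by $\cD$, $-\ot H$ by $R$ and $X\ot\varepsilon$ by $e_X$, with $U$ inserted where needed. The pair \eqref{eq:pair} becomes $R\rho,\pi^\sharp:RX\to RP$. In particular, the theorem holds for every comonad and, dually, for every monad.
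\end{remark}

Next, the axioms that we did not use are consequences of the pushout condition. This is essentially the statement that induced data are geometric \cite[Example 2.5]{HV}, \cite[Definition 2.5]{SV}. The equivalence \eqref{eq:key} gives a quick proof of it.

\begin{corollary}\label{cor:axioms}
If $S(p)$ is a pushout for some comodule $Y$ and some $p:Y\to X$, then the datum $X$ is a geometric partial comodule. In particular, this is so whenever \ref{I} and \ref{II} hold.
\end{corollary}

\begin{proof}
Since $\id_X\circ p=(X\ot\varepsilon)\circ p^\sharp$, the pushout $S(p)$ provides the morphism required in \ref{GP1}. Pasting $S(p)$ with the squares that define $(X\bul H)\bul H$ and $X\bul(H\bul H)$ exhibits these objects as pushouts of $p$ along $(\rho\ot H)\circ p^\sharp$ and $\pi^\sharp\circ p^\sharp$, respectively. By \eqref{eq:key} these two morphisms coincide. Hence there is an isomorphism $\theta$ compatible with the coprojections from $(X\bul H)\ot H$ and from $X$, and these compatibilities are the two equations of \ref{GP2}.
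\end{proof}

We close with two examples, in which \eqref{eq:key} takes a familiar form.

\begin{example}
Take $\cC=\Set^{\mathrm{op}}$ and let $H$ be a monoid. A datum is a partially defined map $(x,m)\mapsto x\cdot m$ from $X\times H$ to $X$. A function $q$ from $X$ to a right $H$-set has transpose $q^\sharp(x,m)=q(x)m$. The equivalence \eqref{eq:key} says that, for the pairs $(x,m)$ at which $x\cdot m$ is defined, requiring $q(x\cdot m)n=q(x)mn$ for all $n\in H$ amounts to requiring $q(x\cdot m)=q(x)m$. Here $Y_X$ is the quotient of $X\times H$ by the equivalence relation generated by $(x\cdot m,n)\sim(x,mn)$, as in \cite[\S2]{SV1}.
\end{example}

\begin{example}
Apply the dual of Remark \ref{rem:adj} to the free monoid functor on $\Set$. A datum is a set $D$ of words over $X$ together with a function $\rho:D\to X$, and $Y_X$ is the monoid $\langle X\mid w=\rho(w)\text{ for }w\in D\rangle$. The datum is globalizable if and only if a word $w$ and a letter $x$ are equal in $Y_X$ only when $w\in D$ and $\rho(w)=x$. When the datum is a paramonoid, $Y_X$ is Freyd's envelope \cite[\S2]{HM}.
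\end{example}

\begin{thebibliography}{99}

\bibitem{Abadie} F.~Abadie, \emph{Enveloping actions and Takai duality for partial actions}, J. Funct. Anal. \textbf{197} (2003), 14--67.

\bibitem{AB} M.~M.~S.~Alves, E.~Batista, \emph{Enveloping actions for partial Hopf actions}, Comm. Algebra \textbf{38} (2010), 2872--2902.

\bibitem{DE} M.~Dokuchaev, R.~Exel, \emph{Associativity of crossed products by partial actions, enveloping actions and partial representations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 1931--1952.

\bibitem{Exel} R.~Exel, \emph{Circle actions on $C^*$-algebras, partial automorphisms, and a generalized Pimsner--Voiculescu exact sequence}, J. Funct. Anal. \textbf{122} (1994), 361--401.

\bibitem{HM} C.~Hermida, P.~Mateus, \emph{Paracategories I: internal paracategories and saturated partial algebras}, Theoret. Comput. Sci. \textbf{309} (2003), 125--156; arXiv:math/0303083.

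\bibitem{HV} J.~Hu, J.~Vercruysse, \emph{Geometrically partial actions}, Trans. Amer. Math. Soc. \textbf{373} (2020), 4085--4143.

\bibitem{KL} J.~Kellendonk, M.~V.~Lawson, \emph{Partial actions of groups}, Internat. J. Algebra Comput. \textbf{14} (2004), 87--114.

\bibitem{KK} M.~Khrypchenko, F.~Klock, \emph{Partial monoid actions on objects in categories with pullbacks and their globalizations}, arXiv:2309.11300.

\bibitem{MacLane} S.~Mac Lane, \emph{Categories for the Working Mathematician}, 2nd ed., Graduate Texts in Mathematics 5, Springer, 1998.

\bibitem{SV} P.~Saracco, J.~Vercruysse, \emph{Globalization for geometric partial comodules}, J. Algebra \textbf{602} (2022), 37--59; arXiv:2001.07669.

\bibitem{SV1} P.~Saracco, J.~Vercruysse, \emph{On the globalization of geometric partial (co)modules in the categories of topological spaces and algebras}, arXiv:2107.06574.

\bibitem{SV2} P.~Saracco, J.~Vercruysse, \emph{Geometric partial comodules over flat coalgebras in Abelian categories are globalizable}, J. Pure Appl. Algebra \textbf{228} (2024), 107502; arXiv:2107.07299.

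\end{thebibliography}

\end{document}
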